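\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\vh}{\varphi}
\newcommand{\acts}{\circlearrowleft}
\newcommand{\rep}{(G\acts V,d,\si)}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spd}{sp}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of Lipschitz lifting]
{A short proof of the Lipschitz lifting theorem for orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orbit spaces, Lipschitz and $C^1$ lifts, Bronshtein's theorem, rescaling}
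\subjclass[2020]{22E45, 57S15, 14L24, 26A16}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act orthogonally on a Euclidean space $V$, and let $\si:V\to\R^n$ be given by homogeneous generators, of degree at most $d$, of the algebra of invariant polynomials. Parusi\'nski and Rainer proved that $C^{d-1,1}$-curves in $\si(V)$ have locally Lipschitz lifts to $V$, with uniform bounds, and that $C^d$-curves have $C^1$-lifts. We give short elementary proofs of both theorems, including the bounds. The key step is a rescaling argument for a single number, the speed of the curve at one instant in the metric of the orbit space.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Roots of hyperbolic polynomials}

The lifting problem grew out of the following question about polynomials.

\begin{example}\label{ex:hyp}
For the permutation action of $\mathrm S_n$ on $\R^n$, the elementary symmetric functions define a mapping $\si:\R^n\to\R^n$ whose image parameterizes the monic polynomials of degree $n$ with only real roots. To lift a curve over $\si$ is to choose the roots of a one-parameter family of such polynomials. Bronshtein's theorem \cite{Bronshtein79} says that continuous roots are locally Lipschitz if the coefficients are $C^{n-1,1}$. Other proofs were found by Wakabayashi \cite{Wakabayashi86} and by Parusi\'nski and Rainer \cite{PR15}. For $C^n$ coefficients the roots can be chosen $C^1$, by \cite{COP12}.
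\end{example}

\subsection{The setting}

Let $G\acts V$ be an orthogonal representation of a compact Lie group, with Lie algebra $\mathfrak g$, on a finite dimensional Euclidean space. Choose \emph{basic invariants}, that is, homogeneous generators $\si_1,\dots,\si_n$ of $\R[V]^G$, of degrees $d_i\ge1$, and a positive integer $d\ge\max_i d_i$. We refer to these data as $\rep$. The theorems below are strongest when the system is minimal and $d=\max_i d_i$, but we need not assume this.

It is classical that $\si=(\si_1,\dots,\si_n)$ is proper and that its fibers are the orbits. So $\si(V)$ is closed in $\R^n$ and homeomorphic to $V/G$, and its topology is that of the metric
\[
  \varrho(a,b):=\min\{\|x-y\| : \si(x)=a,\ \si(y)=b\}.
\]
Since $\max_i|\si_i|^{1/d_i}$ is continuous, positively homogeneous of degree one, and vanishes only at $0$, there is $C=C(\si)$ with
\begin{equation}\label{eq:size}
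  C^{-1}\varrho(a,0)\le\max_i|a_i|^{1/d_i}\le C\varrho(a,0),\qquad a\in\si(V).
\end{equation}

A \emph{lift} of a mapping $c$ into $\si(V)$ is a mapping $\overline c$ into $V$ with $\si\circ\overline c=c$. Differentiability of $c$ always refers to the ambient space $\R^n$. On a compact interval $K$ we use the norm
\[
  \|f\|_{C^{d-1,1}(K)}=\|f\|_{C^{d-1}(K)}+\Lip_K(f^{(d-1)}),
\]
where $\Lip_K$ is the Euclidean Lipschitz constant on $K$, and we use the analogous norm in several variables. By the chain rule, composition with a fixed $C^\infty$-mapping $\R^n\to\R^m$ preserves boundedness in $C^{d-1,1}(K)$ and convergence in $C^d(K)$.

Lipschitz constants with respect to $\varrho$ are written $\Lip^\varrho$. The \emph{speed} of a curve $c$ in $\si(V)$ at $t$ is
\[
  \spd(c,t):=\limsup_{s\to t}\frac{\varrho(c(s),c(t))}{|s-t|}\in[0,\infty].
\]
For a continuous curve on an open interval $J$,
\begin{equation}\label{eq:dini}
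  \Lip^\varrho_J(c)=\sup_{t\in J}\spd(c,t),
\end{equation}
by the mean value inequality for Dini derivatives applied to the functions $t\mapsto\varrho(c(s),c(t))$. The definition and \eqref{eq:dini} apply equally to curves in $V$ with the Euclidean metric.

\subsection{The main results}

Lifting over invariants of compact groups was first studied in \cite{AKLM00}. Differentiable lifts of $C^d$-curves were obtained in \cite{KLMR05}. For finite groups and polar representations, lifts with locally bounded derivative were deduced from Bronshtein's theorem in \cite{KLMR06}, in general under stronger smoothness assumptions. The following two theorems are due to Parusi\'nski and Rainer \cite[Theorems 1 and 2]{PR16}; see also the survey \cite{PR23}. As far as we know, theirs has remained the only proof in this generality. Our purpose is to give a simpler one.

\begin{theorem}\label{thm:lip}
Let $\rep$ be as above and let $I\subseteq\R$ be an open interval. Every $c\in C^{d-1,1}(I,\si(V))$ has a locally Lipschitz lift $\overline c:I\to V$ such that, for all open intervals $I_0\Subset I_1\Subset I$,
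\begin{equation}\label{eq:main}
  \Lip_{I_0}(\overline c)\le C\max_i\|c_i\|_{C^{d-1,1}(\overline I_1)}^{1/d_i}
  \le C\Big(1+\max_i\|c_i\|_{C^{d-1,1}(\overline I_1)}\Big),
\end{equation}
where $C$ depends only on $\rep$, $I_0$, and $I_1$.
\end{theorem}

\begin{remark}
Here one lift serves for all pairs $I_0\Subset I_1$, which is slightly more than is stated in \cite[Theorem 1 and Remark 1]{PR16}. The finer bound of \cite[Subsection 4.5]{PR16} is recovered in \eqref{eq:fine}. As in \cite{PR16}, the dependence on $c$ is explicit, while the constant attached to the representation comes from compactness.
\end{remark}

\begin{theorem}\label{thm:C1}
With the same notation, every $c\in C^d(I,\si(V))$ has a lift of class $C^1$ on $I$.
\end{theorem}

For finite groups, Theorem~\ref{thm:lip} controls all continuous lifts, as in \cite[Corollaries 1 and 2]{PR16}. In particular it contains Bronshtein's theorem as stated in Example~\ref{ex:hyp}.

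\begin{corollary}
Let $G$ be finite, $\Omega\subseteq\R^p$ open, and $f\in C^{d-1,1}(\Omega,\si(V))$. Then every continuous lift of $f$ satisfies the analogue of \eqref{eq:main} for all open sets $\Omega_0\Subset\Omega_1\Subset\Omega$.
\end{corollary}

\begin{proof}
Let $x$ be a continuous lift of a curve $c$ as in Theorem~\ref{thm:lip}. For $s$ near $t$, the point of the finite set $Gx(t)$ closest to $x(s)$ is $x(t)$. Thus $\spd(x,t)=\spd(c,t)\le\spd(\overline c,t)$, and $x$ satisfies \eqref{eq:main}, by \eqref{eq:dini}. Now let $\Omega_1$ contain the $3\de$-neighborhood of $\Omega_0$. The curves $t\mapsto f(z+tu)$, for $z\in\Omega_0$, $\|u\|=1$, and $|t|<3\de$, give the estimate for pairs of points at distance less than $\de$. For the other pairs it follows from \eqref{eq:size}.
\end{proof}

\subsection{The method and its sources}

In \cite{PR16} the curve is normalized by its distance to the origin, a function of $t$, and lifts are built at each level of an induction over slice representations. This requires a system of weighted inequalities for all derivatives, on intervals of varying length, which has to be proved again in each slice.

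We estimate only the speed at one instant. It is invariant under rescaling space and time by the same \emph{constant}, so the only hypothesis carried through the induction is boundedness in $C^{d-1,1}$. This is Proposition~\ref{prop:key}. The lift is constructed once, at the end. For Theorem~\ref{thm:C1}, the same rescaling replaces the calculus of ${}^pC^m$-functions used in \cite{PR16}, and local lifts are joined at single points, without change of slice diffeomorphisms.

Splitting off fixed vectors, passing to slices, and dividing by $t$ at a zero go back to \cite{AKLM00,KLMR05}. The idea of combining these reductions with the positivity of $\|x\|^2$ and with interpolation is from \cite{PR15,PR16}. A single-point variant of Bronshtein's theorem, designed for a different purpose, appears in \cite[Section 4]{PR24}. Proving an estimate by rescaling a sequence of counterexamples is a familiar device in analysis; see e.g.\ \cite{Simon97}. None of the results of these papers is assumed here. Beyond calculus and the classical facts recalled above, we use only the tubular neighborhood theorem and Weierstrass approximation.

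\section{Passing to slice representations}

\subsection{Fixed vectors}\label{ssec:fix}

Write $V=V^G\oplus V'$ orthogonally, where $V^G$ is the space of fixed vectors. The nonzero restrictions $\si_i|_{V'}$ form a system $\si'$ of basic invariants of $G\acts V'$, of degree at most $d$. Since the $\si_i$ generate $\R[V]^G$, there are polynomial mappings $P_0,P_1$ with
\[
  P_0(\si(u+w))=u,\quad P_1(\si(u+w))=\si'(w),\qquad u\in V^G,\ w\in V'.
\]
If $a\in\si(V)$ and $\si'(w)=P_1(a)$, then $\si(P_0(a)+w)=a$. So for a curve $c$ in $\si(V)$, each lift $y$ of $P_1\circ c$ gives the lift $P_0\circ c+y$ of $c$, and
\begin{equation}\label{eq:fix}
  \spd(c,t)\le\spd(P_0\circ c,t)+\spd(P_1\circ c,t).
\end{equation}
If $V\ne0$ and $V^G=0$, then there is no nonzero linear invariant, and so $d\ge2$.

\subsection{Slices}

Let $v\in V$, let $H=G_v$ be its isotropy group, and let $N=(\mathfrak gv)^\perp$ be the normal space of the orbit at $v$. Then $H\acts N$ is the \emph{slice representation} at $v$. As $\mathfrak g$ acts by skew-symmetric maps,
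\begin{equation}\label{eq:v}
  v\in N^H.
\end{equation}
The tubular neighborhood theorem for $Gv\subseteq V$ (see \cite[Chapter VI]{Bredon72}) states that, for a small open ball $B\subseteq N$ about $0$, the mapping $[g,y]\mapsto g(v+y)$ is a diffeomorphism of $G\times_HB$ onto an open neighborhood of $Gv$, and
\begin{equation}\label{eq:tube}
  \dist(v+y,Gv)=\|y\|,\qquad y\in B.
\end{equation}

The next lemma is known. Part (1) is \cite[Lemma 2.4]{KLMR06}, and part (2) is usually derived from theorems of Luna \cite{Luna73} and Schwarz \cite{Schwarz75}. We prove both directly.

\begin{lemma}\label{lem:slice}
Let $\tau=(\tau_1,\dots,\tau_m)$ be a minimal system of basic invariants of $H\acts N$.
\begin{enumerate}
\item All $\tau_j$ have degree at most $d$.
\item There are a neighborhood $U$ of $\si(v)$ in $\si(V)$ and a $C^\infty$-mapping $\vh:\R^n\to\R^m$ with $\vh(\si(v))=0$ and $\vh(U)\subseteq\tau(N)$ such that, for $a\in U$ and $y\in N$,
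\[
  \tau(y)=\vh(a)\quad\Longrightarrow\quad\si(v+y)=a.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials $y\mapsto\si_i(v+y)$ on $N$ are $H$-invariant and of degree at most $d$. Hence $\si(v+y)=\pi(\tau(y))$ for a polynomial mapping $\pi$ which involves only those $\tau_j$ of degree at most $d$. We shall find a local left inverse of $\pi$.

Put $e=\max_j\deg\tau_j$. The formula $g(v+y)\mapsto\tau(y)$ defines a smooth $G$-invariant mapping near $Gv$. Approximate it in $C^e$ near $Gv$ by polynomial mappings, and average these over $G$. This shows that $\tau$ is a limit of $e$-jets at $0$ of mappings $y\mapsto P(\si(v+y))$ with $P:\R^n\to\R^m$ polynomial. Such jets form a linear subspace of a finite dimensional space, hence a closed one. So for some $P$,
\[
  P(\pi(\tau(y)))=\tau(y)+O(\|y\|^{e+1}).
\]
Let $\mathfrak m\subseteq\R[N]^H$ be the ideal of invariants vanishing at $0$. Homogeneous invariants of degree greater than $e$ lie in $\mathfrak m^2$, and by minimality the $\tau_j$ are linearly independent modulo $\mathfrak m^2$. Therefore $P\circ\pi$ fixes $0$ and its derivative there is the identity. In particular $\pi$ involves every variable, which proves (1).

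By the inverse function theorem we may choose $\vh$ equal to $(P\circ\pi)^{-1}\circ P$ near $\si(v)$. After shrinking $B$ we have $\vh(\si(v+y_0))=\tau(y_0)$ for $y_0\in B$. Put $U=\si(v+B)$. If $a=\si(v+y_0)$ with $y_0\in B$ and $\tau(y)=\vh(a)$, then $\si(v+y)=\pi(\tau(y))=\pi(\tau(y_0))=a$.
\end{proof}

Thus, for a curve $c$ in $U$, each lift $y$ of $\vh\circ c$ over $\tau$ gives the lift $v+y$ of $c$. Since $y\mapsto v+y$ preserves distances, (2) also shows that $\varrho(a,b)$ is at most the distance of $\vh(a)$ and $\vh(b)$ in the orbit space $\tau(N)$, for $a,b\in U$. Hence
\begin{equation}\label{eq:slice}
  \spd(c,t)\le\spd(\vh\circ c,t).
\end{equation}

\section{Two elementary inequalities}

The first takes the place of Glaeser's inequality. The second is standard.

\begin{lemma}\label{lem:pos}
If $q\in C^{1,1}([-\de,\de])$ is nonnegative, then $q(t)\le2q(0)+\Lip(q')\,t^2$ for $|t|\le\de$.
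\end{lemma}

\begin{proof}
We have $q(t)\le q(t)+q(-t)=2q(0)+\int_0^{|t|}(q'(s)-q'(-s))\,ds$.
\end{proof}

\begin{lemma}\label{lem:int}
On a compact interval $K$ of positive length,
\[
  \|f\|_{C^{d-1,1}(K)}\le C(d,K)\big(\|f\|_{L^\infty(K)}+\Lip_K(f^{(d-1)})\big).
\]
\end{lemma}

\begin{proof}
Let $T$ be the Taylor polynomial of $f$ of order $d-1$ at a point of $K$. Integration gives $\|f-T\|_{C^{d-1,1}(K)}\le C\Lip_K(f^{(d-1)})$. So $\|T\|_{L^\infty(K)}$ has a bound of the required form, and all norms on the polynomials of degree less than $d$ are equivalent.
\end{proof}

\section{Proof of Theorem~\ref{thm:lip}}

For $r\in\R$ and $a\in\R^n$ put $r\cdot a:=(r^{d_1}a_1,\dots,r^{d_n}a_n)$. Then $r\cdot\si(x)=\si(rx)$, and so $\varrho(r\cdot a,r\cdot b)=|r|\,\varrho(a,b)$ on $\si(V)$.

\subsection{The speed is bounded}

\begin{proposition}\label{prop:key}
Let $\de>0$. The speed $\spd(c,0)$ is bounded on every set of curves $c:[-\de,\de]\to\si(V)$ that is bounded in $C^{d-1,1}$.
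\end{proposition}

\begin{proof}
Fix $d$. A counterexample consists of data $\rep$, a number $\de>0$, and a sequence of curves $c^k:[-\de,\de]\to\si(V)$, bounded in $C^{d-1,1}$, with $\spd(c^k,0)\to\infty$. Suppose there is one, and take $\dim V$ minimal. Clearly $V\ne0$. \emph{Every counterexample of minimal dimension has $V^G=0$}, since by \eqref{eq:fix} the curves $P_1\circ c^k$ form a counterexample for $V'$. In particular $d\ge2$.

As $\|x\|^2$ is a polynomial in $\si(x)$, the functions $\varrho(c^k(t),0)^2$ are bounded in $C^{1,1}$. Put $r_k:=\varrho(c^k(0),0)$, a bounded sequence. By Lemma~\ref{lem:pos}, there is $M$ independent of $k$ with
\begin{equation}\label{eq:cone}
  \varrho(c^k(t),0)^2\le2r_k^2+Mt^2.
\end{equation}
If $r_k=0$, this gives $\spd(c^k,0)\le\sqrt M$. So we may assume that all $r_k>0$ and define
\[
  b^k(s):=r_k^{-1}\cdot c^k(r_ks),\qquad |s|\le\de/\sup\nolimits_jr_j.
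\]
Then $\spd(b^k,0)=\spd(c^k,0)$ and $\varrho(b^k(0),0)=1$. Moreover,
\[
  \varrho(b^k(s),0)^2\le2+Ms^2,\qquad
  \Lip\big((b^k_i)^{(d-1)}\big)\le r_k^{\,d-d_i}\Lip\big((c^k_i)^{(d-1)}\big),
\]
the first by \eqref{eq:cone}. Since $d_i\le d$, it follows from \eqref{eq:size} and Lemma~\ref{lem:int} that $(b^k)$ is bounded in $C^{d-1,1}$.

Passing to a subsequence, we have $b^k(0)\to\si(v)$ for a unit vector $v$. Apply Lemma~\ref{lem:slice} at $v$. The $b^k$ are uniformly Lipschitz as curves in $\R^n$, so for large $k$ they map a fixed interval about $0$ into $U$. On this interval the curves $\vh\circ b^k$ in $\tau(N)$ are bounded in $C^{d-1,1}$, and their speeds at $0$ tend to infinity by \eqref{eq:slice}. As $\deg\tau_j\le d$, they form a counterexample for $(H\acts N,d,\tau)$. It has minimal dimension, because $N\subseteq V$. Hence $N^H=0$, contrary to \eqref{eq:v}.
\end{proof}

\subsection{An explicit bound}

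Let $c\in C^{d-1,1}(K,\si(V))$, where $K=[t-\de,t+\de]$. Suppose that $\varrho(c,0)\le R$ on $K$ and $\Lip_K(c_i^{(d-1)})\le M_i$. We claim that
\begin{equation}\label{eq:speed}
  \spd(c,t)\le C_0A,\qquad
  A:=\max\Big\{\frac R\de,\ \max_i\big(M_iR^{d-d_i}\big)^{1/d}\Big\},
\end{equation}
with $C_0=C_0\rep$. We may assume $R>0$. The curve
\[
  b(s):=R^{-1}\cdot c(t+Rs/A),\qquad |s|\le1,
\]
satisfies $\varrho(b,0)\le1$ and $\Lip(b_i^{(d-1)})\le M_iR^{d-d_i}A^{-d}\le1$. By \eqref{eq:size} and Lemma~\ref{lem:int}, the curves with these two properties form a bounded set in $C^{d-1,1}([-1,1])$. Since $\spd(b,0)=\spd(c,t)/A$, Proposition~\ref{prop:key} gives \eqref{eq:speed}.

With $L=\max_i\|c_i\|_{C^{d-1,1}(K)}^{1/d_i}$ we can take $M_i=L^{d_i}$ and, by \eqref{eq:size}, $R=CL$. Thus
\begin{equation}\label{eq:speed2}
  \spd(c,t)\le C_1(1+\de^{-1})\max_i\|c_i\|_{C^{d-1,1}(K)}^{1/d_i},
\end{equation}
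with $C_1=C_1\rep$.

\subsection{Construction of the lift}

The following is a special case of the well-known lifting property of submetries; cf.\ \cite[Section 2]{KL22}.

\begin{lemma}\label{lem:lift}
If $c:I\to\si(V)$ is locally Lipschitz for $\varrho$, then it has a lift $\overline c$ with $\Lip_J(\overline c)\le\Lip^\varrho_J(c)$ for every interval $J\subseteq I$.
\end{lemma}

\begin{proof}
Fix $t_0\in I$ and let $D_k=I\cap(t_0+2^{-k}\Z)$. Since $G$ acts by isometries, the distance between two orbits is attained from any given point of either one. Starting at $t_0$ and moving in both directions, we can therefore choose $x_k(t)\in\si^{-1}(c(t))$, for $t\in D_k$, so that consecutive points realize the distance of their orbits. Then
\[
  \|x_k(s)-x_k(t)\|\le\Lip^\varrho_{[s,t]}(c)\,(t-s),\qquad s<t\text{ in }D_k.
\]
Orbits are compact, so a diagonal subsequence converges at each point of $\bigcup_kD_k$. The limit obeys the same inequality, and its continuous extension to $I$ is the required lift.
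\end{proof}

\subsection{Conclusion}

Let $c\in C^{d-1,1}(I,\si(V))$. Given $I_0\Subset I_1\Subset I$, put $\de=\dist(I_0,\R\setminus I_1)$. By \eqref{eq:dini} and \eqref{eq:speed2}, $\Lip^\varrho_{I_0}(c)$ obeys the first bound in \eqref{eq:main}. The second follows from $r^{1/d_i}\le1+r$ for $r\ge0$. Lemma~\ref{lem:lift} now proves Theorem~\ref{thm:lip}. \qed

\medskip
Using \eqref{eq:speed} instead of \eqref{eq:speed2}, we find for the same lift
\begin{equation}\label{eq:fine}
  \Lip_{I_0}(\overline c)\le C_0\max\Big\{\frac R\de,\ \max_i\big(M_iR^{d-d_i}\big)^{1/d}\Big\},
\end{equation}
where $R=\sup_{I_1}\varrho(c,0)$ and $M_i=\Lip_{I_1}(c_i^{(d-1)})$. If $\si_1(x)=\|x\|^2$, then $R=\|c_1\|_{L^\infty(I_1)}^{1/2}$, and \eqref{eq:fine} is the bound of \cite[Subsection 4.5]{PR16} with the term $\Lip_{I_1}(c_1')^{1/2}$ omitted from the maximum.

\section{Proof of Theorem~\ref{thm:C1}}

We first show that local $C^1$-lifts can be joined so that the derivative is controlled by the speed of $c$. The induction then needs to carry no estimates.

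\subsection{Joining local lifts}

The comparison of the derivatives of two lifts in Step 2 below is known; see the remark after \cite[Lemma 3.4]{KLMR06}.

\begin{lemma}\label{lem:glue}
Let $J\subseteq\R$ be open and put $\varepsilon(t)=\frac12\min\{1,\dist(t,\R\setminus J)\}$. If $c:J\to\si(V)$ has a $C^1$-lift near each point, then it has a $C^1$-lift $x$ on $J$ with
\begin{equation}\label{eq:slow}
  \|x'(t)\|<\lambda(t):=\varepsilon(t)+\sup_{|s-t|<\varepsilon(t)}\spd(c,s).
\end{equation}
\end{lemma}

\begin{proof}
Since $\varepsilon$ is continuous and positive on $J$, the function $\lambda$ is lower semicontinuous and $\lambda(t)>\spd(c,t)$. Call a $C^1$-lift on a subinterval \emph{slow} if it satisfies \eqref{eq:slow} there.

\emph{Step 1. There is a slow lift near each $t_0\in J$.} Take a local $C^1$-lift $x$. Put $v=x(t_0)$ and write $x'(t_0)=\xi v+w$ with $\xi\in\mathfrak g$ and $w\perp\mathfrak gv$. Replacing $x(t)$ by $\exp(-(t-t_0)\xi)\,x(t)$, we may assume $x'(t_0)=w$. By \eqref{eq:tube},
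\[
  \varrho(c(t_0+h),c(t_0))=\dist(v+hw+o(h),Gv)=|h|\,\|w\|+o(h).
\]
So $\|x'(t_0)\|=\spd(c,t_0)<\lambda(t_0)$, and $x$ is slow near $t_0$.

\emph{Step 2. If $x$ is a slow lift on $[t_{-1},t_0]$ and $y$ is a slow lift near $[t_0,t_1]$, then $x$ extends to a slow lift on $[t_{-1},t_1]$.} Choose $s_k<t_0$ tending to $t_0$ and $g_k\in G$ with $y(s_k)=g_kx(s_k)$. Along a subsequence, $g_k\to g$. Replacing $y$ by $g^{-1}y$, we may assume that $g$ is the identity. Then $y(t_0)=x(t_0)=:v$ and
\[
  \frac{y(s_k)-v}{s_k-t_0}-g_k\,\frac{x(s_k)-v}{s_k-t_0}=\frac{g_kv-v}{s_k-t_0}.
\]
In the limit we see that $y'(t_0)-x'(t_0)$ is tangent to the submanifold $Gv$ at $v$, so it equals $\xi v$ for some $\xi\in\mathfrak g$. The inequality $\|y'-\xi y\|<\lambda$ holds at $t_0$, hence on some interval $[t_0,t_0+\eta]$. Choose a $C^1$-function $\psi$ with $\psi(t_0)=0$, $\psi'(t_0)=1$, $0\le\psi'\le1$, and $\psi'=0$ beyond $t_0+\eta$. The lift $z=\exp(-\psi\xi)\,y$ has the same value and derivative at $t_0$ as $x$, and on $[t_0,t_1]$
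\[
  \|z'\|=\|y'-\psi'\xi y\|\le(1-\psi')\|y'\|+\psi'\|y'-\xi y\|<\lambda.
\]
So $z$ extends $x$ as required.

By Step 1, each component of $J$ is a union of consecutive intervals $[t_j,t_{j+1}]$, $j\in\Z$, near each of which there is a slow lift. Apply Step 2 repeatedly to the right, and its mirror image to the left.
\end{proof}

\subsection{The induction}

We prove Theorem~\ref{thm:C1} by induction on $\dim V-\dim V^G$, with $d$ fixed. By Subsection~\ref{ssec:fix} we may assume $V^G=0$. The case $V=0$ is trivial, so let $V\ne0$; then $d\ge2$. By \eqref{eq:v} and Lemma~\ref{lem:slice}, the induction hypothesis applies to the slice representation at every $v\ne0$. Hence $c$ has a $C^1$-lift near every point where it does not vanish.

Consider a zero of $c$, say $t=0$. Lemma~\ref{lem:pos} gives $\varrho(c(t),0)=O(|t|)$. So $c_i(t)=O(|t|^{d_i})$ by \eqref{eq:size}, and the derivatives of $c_i$ of order less than $d_i$ vanish at $0$. Put $a_i=c_i^{(d_i)}(0)/d_i!$. Then
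\begin{equation}\label{eq:blow}
  h^{-1}\cdot c(hs)\longrightarrow s\cdot a\quad\text{in }C^d([-2,2]),\text{ as }h\to0.
\end{equation}
Indeed, the $k$th derivative in $s$ of the $i$th component is $h^{k-d_i}c_i^{(k)}(hs)$. It tends uniformly to $0$ for $d_i<k\le d$ and to $d_i!\,a_i$ for $k=d_i$, and the lower derivatives follow by integration. Taking $s=1$ shows that $a\in\si(V)$. We call the zero \emph{flat} if $a=0$.

\subsection{Flat zeros}

The curve on the left of \eqref{eq:blow} has speed $\spd(c,hs)$ at $s$. If $a=0$, then \eqref{eq:speed2}, applied at $s=0$ and at $s=1$, yields
\begin{equation}\label{eq:flat}
  \spd(c,0)=0,\qquad\lim_{h\to0}\spd(c,h)=0.
\end{equation}

\subsection{Nonflat zeros}

Let $a=\si(v)$ with $v\ne0$. We construct a $C^1$-lift near $0$. The curve $b(t):=t^{-1}\cdot c(t)$ is $C^d$ for $t\ne0$ and tends to $a$ as $t\to0$. In particular the zero is isolated. Apply Lemma~\ref{lem:slice} at $v$. On a punctured neighborhood $J$ of $0$ the curve $b$ lies in $U$, and $b^*:=\vh\circ b$ is a $C^d$-curve in $\tau(N)$.

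By \eqref{eq:blow}, the curves $s\mapsto b(hs)$ converge in $C^d([\frac12,\frac32])$ to the constant $a$. So the curves $s\mapsto b^*(hs)$ converge there to $0$. Applying \eqref{eq:speed2} to them at $s=1$ gives
\[
  |h|\,\spd(b^*,h)\to0\qquad\text{as }h\to0.
\]
By the induction hypothesis and Lemma~\ref{lem:glue}, $b^*$ has a $C^1$-lift $y:J\to N$ such that, for small $t\ne0$,
\[
  |t|\,\|y'(t)\|\le\frac{t^2}2+2\sup_{|s-t|<|t|/2}|s|\,\spd(b^*,s).
\]
Thus $ty'(t)\to0$ as $t\to0$. Also $y(t)\to0$, since $b^*(t)\to0$. Define $x(t)=t(v+y(t))$ and $x(0)=0$. This is a continuous lift of $c$ near $0$, and it is $C^1$ because $x'(t)=v+y(t)+ty'(t)\to v$.

\subsection{Conclusion}

The set $F$ of flat zeros is closed in $I$, since the other zeros are isolated. We have found $C^1$-lifts near all points of $J=I\setminus F$. Let $\overline c$ be the lift on $J$ given by Lemma~\ref{lem:glue}, extended by $0$ on $F$.

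Let $t_0\in F$. By the first part of \eqref{eq:flat}, $\|\overline c(t)\|=\varrho(c(t),0)=o(|t-t_0|)$, so $\overline c'(t_0)=0$. For $t\in J$ we have $\varepsilon(t)\le|t-t_0|/2$. So \eqref{eq:slow} and the second part of \eqref{eq:flat} show that $\overline c'(t)\to0$ as $t\to t_0$. Hence $\overline c$ is $C^1$ on $I$, which proves Theorem~\ref{thm:C1}. \qed

\end{document}
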